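\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\avn}{t_{\mathrm{n}}}
\newcommand{\bat}{t_{\mathrm{batch}}}
\newcommand{\eqdef}{\triangleq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{\textbf{Exact Availability of Generalized Simplex Array Codes}}
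\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized simplex code of Silberstein, Etzion, and Schwartz has one node for each $b$-dimensional subspace of $\F_q^M$. We determine its node availability for all $q$, $b$, and $M$. For $b\geq2$, the value was previously known only when $b=2$ and $q$ is even. The counting bound is attained if $q$ is even or $M<b(b+2)$. Otherwise a parity obstruction gives a smaller value. We also determine the availability when larger recovery sets are allowed, and when only part of a node is requested. Finally, for odd $q$ and $M\geq b(b+2)+c$, where $c$ is an absolute constant, we show that the code serves as many arbitrary node requests in parallel as it serves identical ones, using at most two nodes per request.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

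\IEEEPARstart{A}{} distributed storage system spreads a file over many nodes, and has to keep answering requests while some of them are busy or have failed. Two parameters of the underlying code measure how well it does so. The \emph{locality} is the number of other nodes that must be read in order to reproduce the content of a given node~\cite{GHSY}. The \emph{availability} is the number of pairwise-disjoint sets of this size from which the content can be reproduced, so it governs how many users can read it at the same time~\cite{RPDV}. Disjoint recovery sets are also used in private information retrieval with low storage overhead~\cite{FVY}, and batch codes~\cite{IKOS} provide them when the users ask for different items.

Silberstein, Etzion, and Schwartz~\cite{SES} studied these parameters for array codes, in which a node holds several symbols and is described by a subspace. Their first construction is the generalized simplex code $C_b^M$, whose $n=\sbinom{M}{b}$ nodes are all the $b$-dimensional subspaces of $\F_q^M$. Its node locality is $2$, and hence its node availability $\avn$ satisfies the counting bound $\avn\leq\floor{(n-1)/2}$. For $b=2$ they proved that this bound is attained when $q$ is even, and that
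\begin{equation}\label{eq:old}
\avn\geq\frac12\left(n-1-q(q^2+q-1)\sbinom{M-2}{2}\right)
\end{equation}
when $q$ is odd. The exact value for odd $q$, and all cases with $b\geq3$, were left open.

In this work we settle the problem for all parameters. The availability is the size of a maximum matching in a graph whose vertices are subspaces. This graph has at most $b$ orbits of vertices, which leaves very few possibilities for its Gallai--Edmonds decomposition. The decomposition shows which nodes are left idle, and we then use those nodes to form larger recovery sets and to serve other requests.

\subsection{Our Contribution}

Throughout the paper $1\leq b<M$, and
\begin{equation}\label{eq:nfs}
n\eqdef\sbinom{M}{b},\qquad Q\eqdef q^{b^2},\qquad f\eqdef\sbinom{M-b}{b},\qquad s\eqdef n-1-Qf,
\end{equation}
where $f=0$ if $M<2b$. A given node meets $Qf$ other nodes trivially and $s$ other nodes non-trivially. The availability of $C_b^M$ is summarized in Table~\ref{tb:summary}.

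\begin{itemize}
\item Our main result, Theorem~\ref{th:main}, gives $\avn$ for every $q$, $b$, and $M$. The counting bound is attained for all even $q$. For odd $q$ it is attained exactly when $M<b(b+2)$, a threshold that does not depend on $q$.

\item If the requested subspace has dimension less than $b$, as it does for a single symbol when $b\geq2$, the corresponding counting bound is always attained (Corollary~\ref{cor:part}).

\item Theorem~\ref{th:large} gives the availability for $b\geq2$ under every bound $r\geq3$ on the size of the recovery sets. Sets of size three increase the availability when $q$ is odd and $M\geq b(b+2)$. Larger sets give no further gain.

\item With at most two nodes per request, the code serves $\avn+1$ requests for the same node, and no more. Theorem~\ref{th:batch} shows that it serves \emph{every} list of $\avn+1$ node requests if $q$ is odd and $M\geq b(b+2)+c$, where $c$ is an absolute constant. The same holds if $M\leq2b$, or if $q$ is odd and $b=1$ (Lemma~\ref{lem:easy}). We do not prove this stronger property for the remaining parameters.
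\end{itemize}

\begin{table}[htb]
\caption{The number of disjoint recovery sets for a node of $C_b^M$.}
\label{tb:summary}
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|l|l|l}
\textbf{Parameters} & \textbf{Known from \cite{SES} for $b\geq2$} & \textbf{Sets of size two} & \textbf{Sets of any size}\\
\hline
$q$ even & exact value for $b=2$ & $\frac{n-1}{2}$ & $\frac{n-1}{2}$\\
$q$ odd, $M<b(b+2)$ & bound \eqref{eq:old} for $b=2$ & $\floor{\frac{n-1}{2}}$ & $\floor{\frac{n-1}{2}}$\\
$q$ odd, $M\geq b(b+2)$ & bound \eqref{eq:old} for $b=2$ & $s+\frac{Q-1}{2}f$ & $s+\frac{Q-1}{2}f+\floor{\frac{f-s}{3}}$
\end{tabular}
\end{table}

\subsection{Related Results}

\begin{itemize}
\item \textbf{Codes from subspaces.} The proof of \eqref{eq:old} in \cite{SES} divides the nodes that meet the requested node trivially into sets of size $q^4$, and forms pairs inside each set. The classes of Section~\ref{sec:graph} extend this partition. Nassar and Yaakobi~\cite{NY} use families of subspaces to construct array codes in which a request is a single linear combination of the information symbols.

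\item \textbf{Recovery from the simplex code.} Chee, Etzion, Kiah, and Zhang~\cite{CEKZ} study disjoint recovery sets of unrestricted size when $b=1$. In particular, the case $b=1$ of the last column of Table~\ref{tb:summary} is due to them. They also use the idea of combining the leftovers of several classes into one recovery set, which we follow in Section~\ref{sec:large}. When $b=1$ we have $s=0$, so the interplay between $f$ and $s$ does not arise.

\item \textbf{Functional batch codes.} Zhang, Etzion, and Yaakobi~\cite{ZEY} conjectured that the binary simplex code serves every list of $2^{M-1}$ requests. This follows, with recovery sets of size at most two, from the recent proof of the Balister--Gy\H{o}ri--Schelp conjecture by Zabokritskiy~\cite{Zab}. Essayag and Zabokritskiy~\cite{EZ} treat codes over $\F_q$ in which every one-dimensional subspace is stored $q-1$ times or, for odd $q$, twice. Among these codes, only the binary one is of the form $C_b^M$. An asymptotic version of the binary conjecture was derived in \cite{KRS} from a rainbow-matching theorem of Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{MPS}. We use the same theorem as one step towards an exact result.
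\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:pre} contains the definitions and the matching theorems that we use. In Section~\ref{sec:main} we analyze the recovery graph and derive our results. Section~\ref{sec:conc} lists the problems that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:pre}

We write \emph{$k$-subspace} for a subspace of dimension $k$. The Gaussian coefficient $\sbinom{m}{k}$ counts the $k$-subspaces of $\F_q^m$. For $1\leq k\leq m$ it satisfies
\begin{equation}\label{eq:gauss}
\sbinom{m}{k}=\frac{q^{m-k+1}-1}{q^k-1}\sbinom{m}{k-1},
\qquad
\sbinom{m}{k}\geq q^{k(m-k)}.
\end{equation}
Two $k$-subspaces are \emph{close} if their intersection has dimension $k-1$. By exchanging basis vectors one at a time, we can pass from any $k$-subspace of a given space to any other in at most $k$ steps, each between close subspaces.

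In a linear array code, the file is a vector of $\F_q^M$, and each node stores the inner products of the file with a basis of some subspace. We identify the node with this subspace.

\begin{construction}[\cite{SES}]
The \emph{generalized simplex code} $C_b^M$ is the $b\times n$ array code that has exactly one node for each $b$-subspace of $\F_q^M$.
\end{construction}

A set $R$ of nodes \emph{recovers} a subspace $V$ if $V\subseteq\sum_{U\in R}U$. This is the condition under which the symbols associated with $V$ are linear combinations of the symbols stored in $R$ (see \cite[Section III]{SES}).

\begin{definition}
A \emph{recovery set} for a node $V$ is a set of nodes other than $V$ that recovers $V$. For $r\geq2$, let $\avn^{(r)}$ be the largest number of pairwise-disjoint recovery sets for $V$, each of size at most $r$. By symmetry, it does not depend on $V$. The \emph{node availability} of $C_b^M$ is $\avn\eqdef\avn^{(2)}$.
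\end{definition}

A recovery set has at least two nodes, and so
\begin{equation}\label{eq:count}
\avn\leq\avn^{(r)}\leq\floor{\frac{n-1}{2}}.
\end{equation}

\begin{definition}
A list $V_1,\dots,V_t$ of nodes, possibly with repetitions, is \emph{served} if there are pairwise-disjoint sets $R_1,\dots,R_t$, each of at most two nodes, such that $R_i$ recovers $V_i$. Here $R_i=\{V_i\}$ is allowed. We denote by $\bat$ the largest $t$ for which every list of length $t$ is served.
\end{definition}

When all the requests equal $V$, at most one of the sets contains $V$. Hence
\begin{equation}\label{eq:batchupper}
\bat\leq\avn+1.
\end{equation}

Besides Hall's marriage theorem, we need two results on matchings. A graph is \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching. Such a graph has odd order.

\begin{theorem}[Gallai--Edmonds, see {\cite[Section 3.2]{LP}}]
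\label{th:ge}
In a finite graph, let $D$ be the set of vertices that are left uncovered by at least one maximum matching, and let $A$ be the set of vertices outside $D$ that have a neighbor in $D$. Let $\kappa$ be the number of connected components of the subgraph induced by $D$. Then each of these components is factor-critical, and a maximum matching leaves exactly $\kappa-\abs{A}$ vertices uncovered.
\end{theorem}

The set $D$ is invariant under all automorphisms of the graph. This gives the well-known fact that a connected vertex-transitive graph either has a perfect matching or is factor-critical. We shall apply the same reasoning to a graph with several orbits.

\begin{theorem}[{\cite[Theorem 1.5]{MPS}}]
\label{th:mps}
Let $t$ be sufficiently large, and consider $t$ matchings in a graph, not necessarily distinct, each with at least $t+20t^{15/16}$ edges. Then one can choose an edge from each matching so that the $t$ chosen edges are pairwise disjoint.
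\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Matching Approach to Availability}
\label{sec:main}

\subsection{The Recovery Graph}
\label{sec:graph}

Fix a $k$-subspace $V$ of $\F_q^M$, where $1\leq k\leq b$. The case $k=b$ corresponds to a node and the case $k=1$ to a symbol.

\begin{definition}
The \emph{recovery graph} $\Gamma_V$ has as its vertices the nodes that do not contain $V$. Two vertices $U$ and $U'$ are adjacent if $V\subseteq U+U'$. For $0\leq i<k$, the \emph{level} $\cL_i$ is the set of vertices $U$ with $\dim(U\cap V)=i$.
\end{definition}

The stabilizer of $V$ in $\GL(\F_q^M)$ acts on $\Gamma_V$ by automorphisms, and it is transitive on each level.

Write $\F_q^M=H\oplus V$. For a vertex $U$, let $K\eqdef U\cap V$, and let $X$ be the projection of $U$ to $H$. Then $\dim K+\dim X=b$. For $x\in X$, the vectors $v\in V$ with $x+v\in U$ form a coset $\varphi(x)$ of $K$, and the map $\varphi:X\to V/K$ is linear. We call the set of vertices with given $K$ and $X$ the \emph{class} $\cC(K,X)$. The correspondence $U\mapsto\varphi$ is a bijection from $\cC(K,X)$ onto $\Hom(X,V/K)$.

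Let $U$ and $U'$ be given by $(K,X,\varphi)$ and $(K',X',\varphi')$. The difference of a vector of $U$ and a vector of $U'$ lies in $V$ exactly when the two have the same projection to $H$. Therefore
\begin{equation}\label{eq:sum}
\bigl((U+U')\cap V\bigr)/(K+K')=(\varphi-\varphi')(X\cap X'),
\end{equation}
where on the right both maps are taken modulo $K+K'$.

\begin{lemma}
\label{lem:class}
The classes have the following properties.
\begin{enumerate}
\item Each class induces a connected vertex-transitive subgraph of $\Gamma_V$. If $q$ is odd, this subgraph is factor-critical.
\item If $\dim(K+K')+\dim(X\cap X')\geq k$, then every vertex of $\cC(K,X)$ has a neighbor in $\cC(K',X')$. Otherwise no edge joins the two classes.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:sum}, two vertices of $\cC(K,X)$ are adjacent if and only if $\varphi-\varphi'$ is onto $V/K$. The class therefore induces the Cayley graph of the additive group $\Hom(X,V/K)$ with respect to the surjections. Surjections exist, since $\dim X\geq\dim(V/K)\geq1$.

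The subgroup generated by the surjections contains a map of rank one. Indeed, if $\dim(V/K)=1$, every surjection has rank one. Otherwise, changing one off-diagonal entry in the identity block of a matrix $(I\,|\,0)$ gives another surjection, and the difference of the two has rank one. The subgroup is invariant under changes of basis in $X$ and in $V/K$. Hence it contains all maps of rank one, and so all maps. Thus the Cayley graph is connected. For odd $q$ it has odd order, so it is factor-critical.

For the second claim, if the inequality fails, then by \eqref{eq:sum} the dimension of $(U+U')\cap V$ is less than $k$. If it holds, there is a linear surjection $\psi:X\cap X'\to V/(K+K')$. Given $\varphi$, lift $\varphi-\psi$ to a linear map $X\cap X'\to V/K'$ and extend it to $X'$. By \eqref{eq:sum}, the resulting map $\varphi'$ defines a neighbor.
\end{IEEEproof}

\begin{lemma}
\label{lem:level}
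The non-empty levels have the following properties.
\begin{enumerate}
\item Every vertex has a neighbor in each non-empty level other than its own.
\item Each non-empty level induces a connected subgraph, with one possible exception: if $k=b$, the connected components of the subgraph induced by $\cL_0$ are its classes.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Consider a class $\cC(K,X)$ in $\cL_i$, and another non-empty level $\cL_{i'}$. If $i'>i$, choose a class $\cC(K',X')$ in $\cL_{i'}$ with $K'\supset K$ and $X'\subset X$. If $i'<i$, choose one with $K'\subset K$ and $X'\supset X$. The latter is possible because $\cL_{i'}\neq\emptyset$ implies $b-i'\leq\dim H$. In both cases $\dim(K+K')+\dim(X\cap X')=b$, and the first claim follows from Lemma~\ref{lem:class}.

For the second claim, the classes are connected, so it suffices to link the classes of one level to each other. The quantity $\dim(K+K')+\dim(X\cap X')$ equals
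\[
\begin{cases}
b+1 & \text{if $K,K'$ are close and $X=X'$,}\\
b & \text{if $K,K'$ are close and $X,X'$ are close,}\\
b-1 & \text{if $K=K'$ and $X,X'$ are close.}
\end{cases}
\]
If $k<b$, we can thus replace either $K$ or $X$ by a close subspace in one step, and the level is connected. If $k=b$ and $0<i<b$, we can replace $K$ in one step. Moreover, some subspace of $V$ is close to $K$, so we can replace $X$ in two steps: first change both $K$ and $X$, and then restore $K$. Again the level is connected. Finally, if $k=b$ and $i=0$, then $K=K'=\{0\}$, and an edge requires $X=X'$.
\end{IEEEproof}

When $k=b$, we call the classes in $\cL_0$ the \emph{$V$-cells}. There is one for each $b$-subspace $X$ of $H$, and it consists of all the complements of $V$ in $X\oplus V$. In the notation of \eqref{eq:nfs}, there are $f$ cells, each of size $Q$, and $\Gamma_V$ has $s$ vertices outside the cells.

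\begin{lemma}
\label{lem:matching}
If $k=b$, $q$ is odd, and $f>s$, then a maximum matching of $\Gamma_V$ leaves exactly $f-s$ vertices uncovered. In every other case it leaves at most one.
\end{lemma}

\begin{IEEEproof}
Let $D$ and $A$ be as in Theorem~\ref{th:ge}. Since $D$ is invariant under automorphisms, it is a union of levels. If $D$ is empty, there is a perfect matching. If $D$ contains a non-empty level that induces a connected subgraph, then $D$ induces a connected subgraph by the first part of Lemma~\ref{lem:level}. In that case at most one vertex is uncovered.

By the second part of Lemma~\ref{lem:level}, the only other possibility is $k=b$ and $D=\cL_0\neq\emptyset$. The components of $D$ are then the $f$ cells. They are factor-critical, so $q$ is odd. The set $A$ consists of all the other $s$ vertices, so exactly $f-s$ vertices are uncovered. This number is positive because $D\neq\emptyset$.

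This proves the second statement, and shows that under the assumptions of the first, at most $f-s$ vertices are uncovered. For the reverse inequality, each cell has odd size. It therefore contains a vertex that is either uncovered or matched to one of the $s$ vertices outside $\cL_0$. Hence at least $f-s$ vertices are uncovered.
\end{IEEEproof}

\subsection{Node Availability}

It remains to compare $f$ with $s$.

\begin{lemma}
\label{lem:threshold}
Let $q$ be odd. If $M<b(b+2)$, then $f-s\leq1$. If $M=b(b+2)+h$ with $h\geq0$, then $s\leq\frac23q^{-h}f$.
\end{lemma}

\begin{IEEEproof}
If $b=1$, then $s=0$, and $M<b(b+2)$ forces $M=2$ and $f=1$. If $M<2b$, then $f=0$. Assume therefore that $b\geq2$ and $M\geq2b$, and put $m\eqdef M-2b+1$. Counting the triples $(K,X,\varphi)$ for $k=b$ gives
\[
\abs{\cL_i}=q^{(b-i)^2}\sbinom{b}{i}\sbinom{M-b}{b-i},
\qquad s=\sum_{i=1}^{b-1}\abs{\cL_i}.
\]
By \eqref{eq:gauss},
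\[
\frac{\abs{\cL_1}}{f}=\frac{\theta}{q^m-1},
\qquad\text{where}\quad
\theta\eqdef\frac{q^{(b-1)^2}(q^b-1)^2}{q-1}.
\]
We have $(q^b-1)^2/(q-1)\geq(q^{b-1}+q^{b-2})(q^b-1)>q^{2b-1}$ and $(q^b-1)^2<q^{2b}$. Hence
\[
q^{b^2}<\theta\leq\frac{q^{b^2+1}-1}{q-1}.
\]
If $M<b(b+2)$, then $m\leq b^2$, and so $s\geq\abs{\cL_1}>f$.

If $M=b(b+2)+h$, then $m=b^2+1+h$, and so $\abs{\cL_1}\leq q^{-h}f/(q-1)\leq\frac12q^{-h}f$. For $1\leq i\leq b-2$, \eqref{eq:gauss} also gives
\[
\frac{\abs{\cL_{i+1}}}{\abs{\cL_i}}
=\frac{q^{1-2(b-i)}(q^{b-i}-1)^2}{(q^{i+1}-1)(q^{m+i}-1)}
<\frac{q}{(q^2-1)^2}<\frac14.
\]
Thus $s\leq\frac43\abs{\cL_1}\leq\frac23q^{-h}f$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}
\label{th:main}
For every prime power $q$ and all $1\leq b<M$, the node availability of $C_b^M$ is
\[
\avn=\begin{cases}
\displaystyle\floor{\frac12\left(\sbinom{M}{b}-1\right)} & \text{if $q$ is even or $M<b(b+2)$,}\\[3ex]
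\displaystyle\sbinom{M}{b}-1-\frac{q^{b^2}+1}{2}\sbinom{M-b}{b} & \text{if $q$ is odd and $M\geq b(b+2)$.}
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
For a node $V$, the graph $\Gamma_V$ has $n-1$ vertices, and $\avn$ is the size of a maximum matching in it. By Lemmas~\ref{lem:matching} and~\ref{lem:threshold}, such a matching leaves at most one vertex uncovered in the first case. In the second case it leaves exactly $f-s$, so
\begin{equation}\label{eq:second}
\avn=\frac{n-1-(f-s)}{2}=s+\frac{Q-1}{2}f=n-1-\frac{Q+1}{2}f,
\end{equation}
as claimed.
\end{IEEEproof}

In the second case $f-s\geq f/3>1$, so the counting bound \eqref{eq:count} is not attained.

\begin{example}
\label{ex:three}
Let $q=3$ and $b=2$, so that the threshold is $M=8$. For $M=7$ we have $f=1210$ and $s=1452$. The availability equals the counting bound $49731$, whereas \eqref{eq:old} gives $29766$. For $M=8$ we have $f=11011$ and $s=4368$. The availability is $444808$, the counting bound is $448129$, and \eqref{eq:old} gives $266448$.
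\end{example}

For a request of smaller dimension there is no parity obstruction.

\begin{corollary}
\label{cor:part}
Let $V$ be a $k$-subspace with $1\leq k<b$, and let $a\eqdef\sbinom{M-k}{b-k}$. The largest number of pairwise-disjoint sets of nodes that recover $V$ is $a+\floor{(n-a)/2}$. It is attained with sets of size at most two.
\end{corollary}

\begin{IEEEproof}
Exactly $a$ nodes contain $V$. A set that recovers $V$ and avoids these nodes has at least two elements, which gives the upper bound. To attain it, use the $a$ nodes as singletons and apply Lemma~\ref{lem:matching} to the others.
\end{IEEEproof}

\subsection{Larger Recovery Sets}
\label{sec:large}

By \eqref{eq:count}, larger recovery sets are of no use in the first case of Theorem~\ref{th:main}. In the second case, $f-s$ nodes are idle, and we shall arrange for all but at most two of them to form recovery sets of size three. Since $b=1$ is treated in \cite{CEKZ}, we assume in this subsection that $q$ is odd, $b\geq2$, and $M\geq b(b+2)$.

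Fix a node $V$ and its complement $H$. Let $\cX$ be the set of $b$-subspaces of $H$, which index the $V$-cells, and let $\cZ$ be the set of $(b-1)$-subspaces of $H$. Put $z\eqdef\abs{\cZ}$ and $\rho\eqdef f/z$. By \eqref{eq:gauss},
\begin{equation}\label{eq:rho}
\rho=\frac{q^{M-2b+1}-1}{q^b-1}\geq3^{b^2-b+1}\geq\max\{27,\,8(b-1)\}.
\end{equation}
The next lemma distributes the cells among the members of $\cZ$, with enough freedom to prescribe each share modulo $3$.

\begin{lemma}
\label{lem:shares}
Let $d_Z$, $Z\in\cZ$, be integers with $\abs{d_Z-\rho}\leq3$ and $\sum_Zd_Z\leq f$. Then there are pairwise-disjoint sets $\cX_Z\subseteq\cX$ such that $\abs{\cX_Z}=d_Z$ and every member of $\cX_Z$ contains $Z$.
\end{lemma}

\begin{IEEEproof}
For $\cA\subseteq\cZ$, let $N(\cA)$ be the set of all $X\in\cX$ that contain a member of $\cA$, and put $u\eqdef\min\{\abs{\cA},z-\abs{\cA}\}$. We may bound $\sum_{Z\in\cA}d_Z$ either by $(\rho+3)\abs{\cA}$ or by $f-(\rho-3)(z-\abs{\cA})$. This sum is therefore at most $\rho\abs{\cA}+3u$. By Hall's theorem, it suffices to prove that
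\begin{equation}\label{eq:hall}
\abs{N(\cA)}\geq\rho\abs{\cA}+3u.
\end{equation}

Consider the graph on $\cZ$ in which close subspaces are adjacent, and let $e$ be the number of its edges with exactly one end in $\cA$. Each $X\in\cX$ contains $\beta\eqdef\sbinom{b}{1}\geq4$ members of $\cZ$. Any two of them are close, and every close pair lies in exactly one $X$. Hence the graph has $f\binom{\beta}{2}$ edges. Let $a_X$ be the number of members of $\cA$ contained in $X$. Each $Z$ lies in $\rho\beta$ members of $\cX$, so $\sum_Xa_X=\rho\beta\abs{\cA}$. It follows that
\begin{equation}\label{eq:surplus}
\abs{N(\cA)}-\rho\abs{\cA}
=\sum_{X\in N(\cA)}\left(1-\frac{a_X}{\beta}\right)
\geq\sum_{X\in\cX}\frac{a_X(\beta-a_X)}{\beta^2}
=\frac{e}{\beta^2}.
\end{equation}

We bound $e$ by the standard path-counting argument for symmetric graphs (cf.~\cite{BS}). Choose two vertices independently and uniformly, and then a uniformly random shortest path between them. The graph is edge-transitive and has diameter at most $b-1$, so a given edge lies on the path with probability at most $(b-1)/(f\binom{\beta}{2})$. Exactly one end of the path lies in $\cA$ with probability $2\abs{\cA}(z-\abs{\cA})/z^2\geq u/z$, and in that event the path uses one of the $e$ edges. Thus $e\geq\rho\binom{\beta}{2}u/(b-1)$. By \eqref{eq:rho},
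\[
\frac{e}{\beta^2}\geq\frac{\beta-1}{2\beta}\cdot\frac{\rho u}{b-1}\geq\frac{3\rho u}{8(b-1)}\geq3u.
\]
Together with \eqref{eq:surplus}, this proves \eqref{eq:hall}.
\end{IEEEproof}

\begin{theorem}
\label{th:large}
Let $q$ be odd, $b\geq2$, and $M\geq b(b+2)$. Then for every $r\geq3$,
\[
\avn^{(r)}=\avn+\floor{\frac{f-s}{3}}.
\]
\end{theorem}

\begin{IEEEproof}
Suppose that a family of disjoint recovery sets consists of $x$ pairs and $y$ larger sets. Then $2x+3y\leq n-1$ and $x\leq\avn$. Adding these inequalities and using \eqref{eq:second}, we get $3(x+y)\leq3\avn+f-s$. This is the upper bound.

For the construction, we first assign each of the $s$ vertices outside $\cL_0$ to a member of $\cZ$ that contains its projection to $H$. Let each such vertex divide a unit weight equally among all its admissible members of $\cZ$. By symmetry under $\GL(H)$, every $Z\in\cZ$ receives total weight $s/z$. Hall's theorem therefore gives an assignment in which each $Z$ receives $\mu_Z\leq\lceil s/z\rceil$ vertices. By Lemma~\ref{lem:threshold} and \eqref{eq:rho},
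\[
\mu_Z\leq\tfrac23\rho+1\leq\rho-3.
\]

Next, let $d_Z$ be the largest integer that is at most $\rho$ and is congruent to $\mu_Z$ modulo $3$. The sum of these integers is at most $f$, and it would exceed $f$ if all of them were increased by $3$. Increase them by $3$ one at a time, each at most once, for as long as the sum stays at most $f$. We obtain integers satisfying
\[
d_Z\equiv\mu_Z\pmod 3,\qquad d_Z\geq\mu_Z,\qquad\abs{d_Z-\rho}\leq3,\qquad f-2\leq\sum_Zd_Z\leq f.
\]
Take the sets $\cX_Z$ given by Lemma~\ref{lem:shares}. We form recovery sets of three kinds.

\begin{enumerate}
\item Give each vertex assigned to $Z$ its own member $X$ of $\cX_Z$. The projection of the vertex lies in $X$, so by Lemma~\ref{lem:class} the vertex has a neighbor in the cell $\cC(\{0\},X)$. This yields $s$ pairs.

\item Split the remaining $d_Z-\mu_Z$ members of $\cX_Z$ into triples. For a triple $X_1,X_2,X_3$, choose linear maps $\varphi_i:X_i\to V$ with $\varphi_1=0$ and $\varphi_2(Z)+\varphi_3(Z)=V$. This is possible since $2(b-1)\geq b$. Let $U_1,U_2,U_3$ be the corresponding nodes. By \eqref{eq:sum}, $U_1+U_2$ contains $\varphi_2(Z)$ and $U_1+U_3$ contains $\varphi_3(Z)$, so the three nodes recover $V$. This yields $(\sum_Zd_Z-s)/3=\floor{(f-s)/3}$ triples.

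\item So far at most one node of each cell has been used. The cells are factor-critical, so each yields $(Q-1)/2$ further pairs.
\end{enumerate}
These sets are pairwise disjoint, and by \eqref{eq:second} their number is $\avn+\floor{(f-s)/3}$.
\end{IEEEproof}

In Example~\ref{ex:three} with $M=8$, recovery sets of size three raise the availability from $444808$ to $447022$.

\subsection{Batches of Requests}

We now allow the users to request different nodes. Theorem~\ref{th:mps}, applied to a maximum matching of each graph $\Gamma_{V_i}$, shows that $\bat\geq\avn-O(\avn^{15/16})$. Theorem~\ref{th:main} therefore determines $\bat$ asymptotically for all parameters. Our aim here is equality in \eqref{eq:batchupper}, and we begin with two elementary cases.

\begin{lemma}
\label{lem:easy}
If $M\leq2b$, or if $q$ is odd and $b=1$, then $\bat=\avn+1$.
\end{lemma}

\begin{IEEEproof}
Let $M\leq2b$, and join two nodes if their sum is $\F_q^M$. An edge of this graph recovers every request. The graph is vertex-transitive. It is also connected: any two nodes have a common complement, of dimension $M-b\leq b$, and a node containing this complement is adjacent to both. If $n$ is even, a perfect matching serves $n/2$ requests. If $n$ is odd, the graph is factor-critical, so we serve $V_1$ by itself and $(n-1)/2$ further requests by a perfect matching of the other nodes. In both cases the number of requests served is $\floor{(n-1)/2}+1=\avn+1$.

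Now let $q$ be odd and $b=1$, so that $n-1-2\avn=f$. Serve $V_1$ by itself, and then serve the other requests one at a time by pairs. When we reach $V_i$, with $i\leq\avn+1$, at least $n-1-2(\avn-1)=f+2$ nodes are unused. At least $f+1$ of them differ from $V_i$, so two lie in the same $V_i$-cell. For $b=1$, any two nodes of a $V_i$-cell recover $V_i$.
\end{IEEEproof}

For odd $q$ and general $b$, we use the fact that most $V$-cells can give up one arbitrary node without reducing the number of recovery sets for $V$. The next lemma shows that a pair which recovers another node typically takes its two nodes from different $V$-cells.

\begin{lemma}
\label{lem:cross}
Let $V\neq V'$ be nodes, and let $\{U,W\}$ recover $V'$. If $U\cap(V+V')=\{0\}$, then $U$ and $W$ do not lie in the same $V$-cell.
\end{lemma}

\begin{IEEEproof}
Otherwise $V'\subseteq U+W\subseteq U+V$. Then $V'\subseteq(U+V)\cap(V+V')=V$, a contradiction.
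\end{IEEEproof}

\begin{theorem}
\label{th:batch}
There is an absolute constant $c$ such that, for every odd $q$, every $b\geq1$, and every $M\geq b(b+2)+c$,
\[
\bat=\avn+1=\sbinom{M}{b}-\frac{q^{b^2}+1}{2}\sbinom{M-b}{b}.
\]
\end{theorem}

\begin{IEEEproof}
Write $M=b(b+2)+h$. In this proof, $o(\cdot)$ refers to $h\to\infty$ and is uniform in $q$ and $b$. We start with some estimates. By Lemma~\ref{lem:threshold}, $s=o(f)$ and $n\leq2Qf$. By \eqref{eq:gauss}, $f\geq q^{b(b^2+h)}$. Since $b^2-15b\geq-56$, we get
\begin{equation}\label{eq:error}
\frac{n^{15/16}}{f}\leq2Q^{15/16}f^{-1/16}\leq2q^{-b(b^2-15b+h)/16}=o(1).
\end{equation}
Moreover, the number of nodes that meet a given subspace of dimension at most $2b$ non-trivially is at most
\begin{equation}\label{eq:meet}
\sbinom{2b}{1}\sbinom{M-1}{b-1}\leq q^{3b-M}n\leq q^{-h}n=o(Qf).
\end{equation}
Consider a list of $t\eqdef\avn+1$ requests. By \eqref{eq:batchupper}, it suffices to show that it is served when $h$ is large. We distinguish between two cases.

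\emph{Case 1: All but at most $f/10$ of the requests equal the same node $V$.}
Fix a maximum matching of $\Gamma_V$. At most $s$ of the $V$-cells contain a vertex that is matched outside its cell. Call the other cells \emph{spare}. The cells are factor-critical, so after at most one node is deleted from each spare cell, $\Gamma_V$ still has a matching of size $\avn$.

We serve the requests $V'\neq V$ one at a time. At each step, forbid the nodes that meet $V+V'$ non-trivially, the nodes of the cells that are not spare, and the nodes of the cells from which a node has already been taken. By \eqref{eq:meet}, the number of forbidden nodes is at most
\[
o(Qf)+Qs+2Q\cdot\frac{f}{10}=\left(\frac15+o(1)\right)Qf.
\]
The graph $\Gamma_{V'}$ has a matching with $\avn\geq(Q-1)f/2\geq Qf/3$ edges, so one of these edges contains no forbidden node. We use it to serve $V'$. Its two nodes lie in unused spare cells, and these cells are different by Lemma~\ref{lem:cross}.

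At the end, the node $V$ and a matching of $\Gamma_V$ of size $\avn$ are still available. They serve all the copies of $V$.

\emph{Case 2: For every node $V$, more than $f/10$ of the requests differ from $V$.}
We shall serve a small part of the list at random, so as to create the surplus that Theorem~\ref{th:mps} requires. Put $j\eqdef2\floor{f/200}$, and select $j$ requests $V_1,\dots,V_j$ among which no node occurs more than $j/2$ times. If some node occurs more than $j/2$ times in the whole list, we take $j/2$ copies of it and $j/2$ other requests. Otherwise any $j$ requests will do.

Independently for each $i$, choose a uniformly random edge $e_i$ of the subgraph of $\Gamma_{V_i}$ induced by its level $\cL_0$. This subgraph is regular and has $Qf$ vertices, so $e_i$ meets any given set $B$ of nodes with probability at most $2\abs{B}/(Qf)$.

For a node $V$, call the index $i$ \emph{$V$-bad} if $e_i$ contains
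\begin{itemize}
\item a node of one of the edges $e_1,\dots,e_{i-1}$, or a node in the same $V$-cell as such a node; or
\item a node that meets $V+V_i$ non-trivially.
\end{itemize}
The first condition involves at most $2jQ$ nodes. By \eqref{eq:meet}, given $e_1,\dots,e_{i-1}$, the index $i$ is therefore $V$-bad with probability at most $4j/f+o(1)\leq\frac1{25}+o(1)$. By the Azuma--Hoeffding inequality, the probability that more than $j/20$ indices are $V$-bad is at most $\exp(-\gamma f)$, for an absolute constant $\gamma>0$ and all large $h$. By \eqref{eq:error}, $n\exp(-\gamma f)=o(1)$. Hence we may fix the edges so that, for every node $V$, at most $j/20$ indices are $V$-bad.

Keep the edges $e_i$ that are disjoint from all of $e_1,\dots,e_{i-1}$, and use each to serve its request $V_i$. Let $j'$ be their number, and let $Y$ be the set of their nodes. For a node $V$, define
\[
\ell_V\eqdef\sum_{\cC}\max\{\abs{\cC\cap Y}-1,\,0\},
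\]
where $\cC$ ranges over the $V$-cells. After one node is deleted from a cell, the cell still has a matching of size $(Q-1)/2$, and each further deletion destroys at most one edge. By \eqref{eq:second}, $\Gamma_V$ thus has a matching that avoids $Y$ and has size at least
\begin{equation}\label{eq:left}
\frac{Q-1}{2}f-\ell_V=t-1-s-\ell_V.
\end{equation}

To bound $\ell_V$, add the kept edges to $Y$ in order. If $i$ is not $V$-bad, then $e_i$ is kept, and its nodes lie in cells that no earlier edge meets. Such an edge increases $\ell_V$ by at most $1$, and by Lemma~\ref{lem:cross} it does not increase $\ell_V$ at all if $V_i\neq V$. Any other kept edge increases $\ell_V$ by at most $2$. At least $j/2-j/20$ indices are not $V$-bad and satisfy $V_i\neq V$. Therefore
\[
j'-\ell_V\geq\left(\frac j2-\frac j{20}\right)-\frac j{20}=\frac{2j}{5}.
\]

There remain $t'\eqdef t-j'$ requests. By \eqref{eq:left}, the recovery graph of each of them has a matching that avoids $Y$ and has size at least
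\[
t'+\frac{2j}{5}-s-1=t'+\left(\frac1{250}-o(1)\right)f.
\]
By \eqref{eq:error}, this exceeds $t'+20(t')^{15/16}$ when $h$ is large. Also, $t'\geq f-j$ tends to infinity with $h$. Theorem~\ref{th:mps} now serves all the remaining requests.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}

We determined the node availability of the generalized simplex code for all parameters, both with recovery sets of size two and with recovery sets of arbitrary size. Apart from the number of nodes, the only obstruction is the odd size of the cells when $q$ is odd. It takes effect at $M=b(b+2)$, where the cells begin to outnumber the nodes that meet the requested node. In the range where it applies, and except for a bounded number of values of $M$ for each $b$, identical requests form a worst-case batch. The following problems remain open.

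\begin{enumerate}
\item Decide whether $\bat=\avn+1$ always holds. We conjecture that it does. The case $q=2$, $b=1$ follows from \cite{Zab}. The open cases are even $q$ with $M>2b$ and $(q,b)\neq(2,1)$, and odd $q$ with $b\geq2$ and $2b<M<b(b+2)+c$.

\item For odd $q$ and $M\geq b(b+2)$, decide whether every list of $\avn^{(3)}+1$ requests can be served with at most three nodes per request.

\item Determine the number of disjoint sets of nodes that recover a subspace of dimension greater than $b$. For $b=1$ this is the problem studied in \cite{CEKZ}.
\end{enumerate}

\end{document}
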